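\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{Existence and classification of quasi-stationary solutions\\ of the dP$_\text{I}$ equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider real solutions of the discrete Painlev\'e-I equation which follow the quasi-stationary curves both as $n\to+\infty$ and as $n\to-\infty$. Adler and Suleimanov recently found such solutions numerically. We prove that quasi-stationarity in $n$ at a single value $t\ne0$ is equivalent to a definite large $|t|$ asymptotics of the associated Painlev\'e-IV transcendents. For nonresonant parameters, this yields exactly two two-sided quasi-stationary solutions for each $t\ne0$. Quasi-stationarity as $n\to-\infty$ is preserved by the evolution on each half-line in $t$, but may be lost on passing through $t=0$. We also prove the conjecture on globally regular solutions and show, without any asymptotic assumption, that they are unique up to reflection. They approach the quasi-stationary surface uniformly in the $(n,t)$-plane, and their Hastings--McLeod asymptotics in the transition zone is justified.
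\end{abstract}

\section{Introduction}

The discrete Painlev\'e-I equation (dP$_\text{I}$)
\begin{equation}\label{dP1}
 u_n(u_{n-1}+u_n+u_{n+1})=2tu_n+\beta_n,\qquad \beta_n=n-b-(-1)^nc,
\end{equation}
goes back to the work of Shohat \cite{Shohat} and Freud \cite{Freud} on orthogonal polynomials. There it is posed on a half-line, with $c=-b$ and $u_0=0$, and for $b<1/2$ it has a unique positive solution \cite{LQ,BN,CJ}. The equation is compatible with the Volterra lattice
\begin{equation}\label{VL}
 u_n'=u_n(u_{n+1}-u_{n-1}),
\end{equation}
and under this flow each $u_n(t)$ satisfies the Painlev\'e-IV equation (P$_\text{IV}$) \cite{FIK,Magnus}. The behavior of other solutions as $n$ tends to infinity in one direction was studied in \cite{Ver,Joshi,JL,ELT,AN}.

Adler and Suleimanov \cite{AS} posed a problem on the whole lattice $n\in\Z$, with arbitrary real $b$ and $c$. They looked for \emph{quasi-stationary} solutions, for which
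\begin{align}
 u_n(t)-\tfrac13\bigl(t+\sqrt{t^2+3n}\bigr)&\to0, && n\to+\infty, \tag{Q$_+$}\label{Qp}\\
 u_n(t)-t-\sigma(-1)^n\sqrt{t^2-n}&\to0, && n\to-\infty, \tag{Q$_-^\sigma$}\label{Qm}
\end{align}
where $\sigma=\pm1$. The other sign of the root in \eqref{Qp} is obtained by the \emph{reflection} $u_n(t)\mapsto-u_n(-t)$, which preserves \eqref{dP1} and \eqref{VL}. They showed that the formal series in $n$ and in $t$ are compatible with both equations. They computed such solutions for $t>0$ and small $c$, and left their existence as an open problem. They also derived necessary conditions for a quasi-stationary solution to be regular for all $n$ and $t$, conjectured that these conditions are sufficient, and constructed a matched expansion near $n=t^2$.

We call a \emph{chain} a sequence of real meromorphic functions $u_n(t)$, none identically zero, which satisfies \eqref{dP1} and \eqref{VL}. If all $\beta_n\ne0$, every real solution of \eqref{dP1} at $t=t_0$ is the value of exactly one chain. Chains with poles at $t_0$ represent solutions with confined singularities. Conditions \eqref{Qp} and \eqref{Qm} include the requirement that $u_n(t)$ be finite for large $|n|$.

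Our main result is the classification of two-sided quasi-stationary solutions (Proposition~\ref{p:class}). Suppose that all $\beta_n\ne0$ and $c\notin\frac12+\Z$. Then for $t>0$ and each $\sigma$ exactly one chain satisfies \eqref{Qp} and \eqref{Qm}, while for $t<0$ there is none. No smallness of $c$ is required. The nonexistence for $t<0$ shows that the formal preservation of the series under \eqref{VL} does not carry over to actual solutions without a restriction on $t$.

The proofs use real differential and difference inequalities. The method of following the signs of the components of P$_\text{IV}$ through zeros, poles and B\"acklund transformations is due to Schiff and Twiton \cite{ST}; a version of it is applied to terminating solutions in \cite{AS}. In \cite{ST}, the existence of the connecting P$_\text{IV}$ solutions that we need is obtained under an unproved assumption on limit sets. Their one-sided asymptotics were studied by the isomonodromy method in \cite{Kapaev}. We need unconditional existence and also uniqueness, and we prove both directly.

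The paper is arranged as follows. Section~\ref{s:sym} fixes the notation, and Section~\ref{s:sign} constructs reference solutions of fixed sign. In Section~\ref{s:equiv} we prove that the asymptotics in $n$ and in $t$ determine each other. Section~\ref{s:class} contains the classification and establishes the sign pattern observed in \cite{AS}. The conjecture on globally regular solutions is proved in Section~\ref{s:regular}. Section~\ref{s:self} treats the transition zone and the uniform asymptotics.

\section{The symmetric form and types of asymptotics}\label{s:sym}

Put $w_n=2t-u_n-u_{n+1}$ and $\gamma_n=1-2(-1)^nc$, so that $\beta_{n+1}-\beta_n=\gamma_{n+1}$. The \emph{$n$-th triple} of a chain,
\[
 (f_0,f_1,f_2)=(u_n,u_{n+1},w_n),\qquad (\alpha_0,\alpha_1,\alpha_2)=(-\beta_n,\beta_{n+1},\gamma_n),
\]
satisfies the symmetric form of P$_\text{IV}$ \cite{Adler,NY}, with indices taken modulo 3:
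\begin{equation}\label{sP4}
 f_j'=f_j(f_{j+1}-f_{j+2})+\alpha_j,\qquad f_0+f_1+f_2=2t,\qquad \alpha_0+\alpha_1+\alpha_2=2.
\end{equation}
All solutions are meromorphic, with simple poles \cite{GLS}. Substitution into \eqref{sP4} shows that each pole $t_0$ has an \emph{index} $m$ such that, with $s=t-t_0$,
\begin{equation}\label{pole}
 f_{m-1}=-\alpha_{m-1}s+O(s^2),\qquad f_m=1/s+O(1),\qquad f_{m+1}=-1/s+O(1).
\end{equation}
The system is invariant under cyclic shifts, the reflection, and the involutions
\[
 B_k:\quad f_k\mapsto f_k,\quad f_{k\pm1}\mapsto f_{k\pm1}\pm\alpha_k/f_k,\quad
 \alpha_k\mapsto-\alpha_k,\quad \alpha_{k\pm1}\mapsto\alpha_{k\pm1}+\alpha_k .
\]
Equation \eqref{dP1} reads $u_{n+2}=w_n+\beta_{n+1}/u_{n+1}$, so the triple $n+1$ is obtained from the triple $n$ by $B_1$ and a cyclic shift. It also implies
\begin{gather}
 u_nw_{n-1}-u_{n+1}w_{n+1}=\gamma_{n+1},\label{ww}\\
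 u_n^2-(2t-w_{n-1}-w_n)u_n+\beta_n=0.\label{quad}
\end{gather}

We shall repeatedly use the following \emph{sign rule}. On an interval where a triple is regular, $f_j'=\alpha_j$ at every zero of $f_j$. Hence, if $\alpha_j\ne0$, then $f_j$ has at most one zero, and after this zero it has the sign of $\alpha_j$. Moreover, if the triple $n$ is regular and $u_{n+1}$ (respectively $u_n$) has no zeros, then the triple $n+1$ (respectively $n-1$) is regular.

We say that $f_j$ \emph{dominates} at one of the ends $t\to\pm\infty$ if the other two components are $o(t)$ there.

\begin{proposition}\label{p:dom}
If $f_j$ dominates, then $2tf_{j+1}\to\alpha_{j+1}$ and $2tf_{j+2}\to-\alpha_{j+2}$. If also $\alpha_{j+2}=0$, then $f_{j+2}\equiv0$. For $\alpha_k\ne0$, the map $B_k$ preserves the dominance of $f_k$ and interchanges the dominance of $f_{k+1}$ and $f_{k-1}$.
\end{proposition}
\begin{proof}
We have $(f_{j+1}e^{\Phi})'=\alpha_{j+1}e^{\Phi}$ and $(f_{j+2}e^{-\Psi})'=\alpha_{j+2}e^{-\Psi}$, where $\Phi'\sim\Psi'\sim2t$ and $f_{j+2}e^{-\Psi}\to0$. The limits follow by l'H\^opital's rule, and for $\alpha_{j+2}=0$ the constant $f_{j+2}e^{-\Psi}$ vanishes. If $f_{k\pm1}$ dominates, then $\alpha_k/f_k\sim\mp2t$, which gives the last statement.
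\end{proof}

The triple $n$ has \emph{type $D$} at a given end if $w_n$ dominates. It has \emph{type $A^\sigma$} if the dominant component is $u_m$ with $(-1)^m=\sigma$. For $m=n,n+1$ and nonzero parameters, Proposition~\ref{p:dom} gives
\begin{equation}\label{types}
\begin{aligned}
 D:&\quad u_m\sim-\frac{\beta_m}{2t},\quad w_n\sim2t;\\
 A^\sigma:&\quad u_m\sim2t\ \text{ if }(-1)^m=\sigma,\quad u_m\sim\frac{\beta_m}{2t}\ \text{ otherwise},\quad w_n\sim-\sigma(-1)^n\frac{\gamma_n}{2t}.
\end{aligned}
\end{equation}
In the notation of \cite{AS}, these are the type $D$ and the alternation of the types $A$ and $C$. If $\beta_n\ne0$, the triples $n-1$ and $n$ have the same type.

\section{Solutions of fixed sign}\label{s:sign}

Let $(f,g,-h)$ be a cyclic shift of $(f_0,f_1,f_2)$, with parameters $(-\lambda,\kappa,\mu)$. Then $g=2t-f+h$, $\kappa=2+\lambda-\mu$, and \eqref{sP4} becomes
\begin{equation}\label{core}
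 f'=f(2t-f+2h)-\lambda,\qquad h'=h(2f-h-2t)-\mu .
\end{equation}
For two solutions put $\xi=f-\tilde f$, $\eta=h-\tilde h$, $F=f+\tilde f$, $H=h+\tilde h$. Then $\xi'=a\xi+F\eta$ and $\eta'=H\xi-a\eta$, where $a=2t-F+H$. If both solutions are nonnegative, the product $E=\xi\eta$ satisfies
\begin{equation}\label{E}
 E'=F\eta^2+H\xi^2\ge|\xi|\eta^2+|\eta|\xi^2\ge2|E|^{3/2}.
\end{equation}
The monotonicity of $E$ is a familiar property of concave--convex Hamiltonians \cite{Rock}. The superlinear lower bound makes conditions at infinity unnecessary.

\begin{proposition}\label{p:core}
For any real $\lambda,\mu$, system \eqref{core} has at most one solution with $f,h>0$ on $\R$. For $\lambda,\mu>0$ such a solution exists. It satisfies
\begin{equation}\label{bounds}
 \lambda_-\le fh\le\lambda_+,\qquad |g|\le\frac{|\kappa|}{2\sqrt{\lambda_-}},
\end{equation}
where $\lambda_-=\min(\lambda,\mu)$ and $\lambda_+=\max(\lambda,\mu)$. The component $f$ dominates at $+\infty$, and $-h$ dominates at $-\infty$.
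\end{proposition}
\begin{proof}
By \eqref{E}, a positive value of $E$ leads to blow-up in finite forward time, and a negative one in finite backward time. So $E\equiv0$, and then $\xi=\eta=0$.

For the existence, take $Y=fh$ and $g$ as coordinates in the quadrant $f,h>0$. They satisfy
\[
 Y'=h(Y-\lambda)+f(Y-\mu),\qquad g'=\kappa-(f+h)g,\qquad f+h\ge2\sqrt Y.
\]
For small $\varepsilon>0$, consider the rectangle
\[
 \lambda_--\varepsilon\le Y\le\lambda_++\varepsilon,\qquad |g|\le\frac{|\kappa|+\varepsilon}{2\sqrt{\lambda_--\varepsilon}}.
\]
The vector field points strictly outwards on the two sides $Y=\text{const}$ and strictly inwards on the other two. Start at $t=-T$ on the segment $g=0$. The initial points whose trajectories exit through the lower and through the upper value of $Y$ form two disjoint nonempty open sets. Hence some trajectory stays in the rectangle for all $t\ge-T$. A limit point of the values at $t=0$, as $T\to\infty$, gives a solution that stays there for all $t$. By uniqueness it does not depend on $\varepsilon$, which proves \eqref{bounds}. The dominance follows from \eqref{bounds} and $f-h=2t-g$.
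\end{proof}

\begin{proposition}\label{p:half}
{\rm(a)} Let $\beta_n<0$ for $n\le N$. For each $\sigma$ there is a unique solution $(u_n)_{n\le N}$ of \eqref{dP1}, \eqref{VL} which is regular on $\R$ and has $\sigma(-1)^nu_n>0$. Its triples have type $A^{-\sigma}$ at $-\infty$ and $A^\sigma$ at $+\infty$, and, uniformly in $t\in\R$,
\begin{equation}\label{altas}
 u_n(t)=t+\sigma(-1)^n\sqrt{t^2-n}+O(|n|^{-1/2}),\qquad n\to-\infty.
\end{equation}

{\rm(b)} Let $\beta_n>0$ for $n\ge N$ and $\sigma c<1/2$. There is a unique solution $(u_n)_{n\ge N}$ which is regular on $\R$ and has $u_n>0$ for all $n$ and $w_n<0$ for $(-1)^n=\sigma$. Its triples have type $D$ at $-\infty$ and $A^\sigma$ at $+\infty$.
\end{proposition}
\begin{proof}
Choose a triple in the given range and identify it with a solution of \eqref{core} as follows:
\begin{alignat*}{4}
 &\text{(a)}\quad &(-1)^{n+1}&=\sigma,\qquad &(f,g,h)&=(u_{n+1},w_n,-u_n),\qquad &(\lambda,\mu)&=(-\beta_{n+1},-\beta_n);\\
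 &\text{(b)}\quad &(-1)^n&=\sigma, &(f,g,h)&=(u_n,u_{n+1},-w_n), &(\lambda,\mu)&=(\beta_n,\gamma_n).
\end{alignat*}
In both cases $\lambda,\mu>0$, and the sign conditions require $f,h>0$. This gives the uniqueness.

Now take the solution from Proposition~\ref{p:core} and continue it by \eqref{dP1}. All triples have the stated types. By \eqref{types}, every function in the statement has the required sign near both ends. The sign rule shows inductively that all triples are regular and that these functions have no zeros. In particular, every triple of the chosen parity is the solution from Proposition~\ref{p:core}. In case (a), \eqref{bounds} gives $u_nu_{n+1}=n+O(1)$ and $u_n+u_{n+1}=2t+O(|n|^{-1/2})$, whence \eqref{altas}.
\end{proof}

We call these solutions the \emph{alternating} and the \emph{positive half-chains} of sign $\sigma$. For any $c$, a positive half-chain exists for at least one $\sigma$.

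\section{Asymptotics in $n$ and asymptotics in $t$}\label{s:equiv}

The difference $\delta_n=u_n-v_n$ of two solutions of \eqref{dP1} satisfies
\begin{equation}\label{delta}
 \delta_{n-1}+q_n\delta_n+\delta_{n+1}=0,\qquad q_n=1+\frac{\beta_n}{u_nv_n}.
\end{equation}
We take a half-chain as $v$ and compare the decay of $\delta_n$ in $n$ with its possible growth in $t$. The growth is governed by the planar system for $(u_n,u_{n+1})$ contained in \eqref{sP4}, whose Jacobian matrix is
\begin{equation}\label{Jac}
 2\begin{pmatrix}u_n+u_{n+1}-t&u_n\\-u_{n+1}&t-u_n-u_{n+1}\end{pmatrix}.
\end{equation}
The parameters $b$ and $c$ are arbitrary throughout this section.

\subsection{The case $n\to+\infty$}

\begin{proposition}\label{p:plus}
The following properties of a chain are equivalent:

{\rm(a)} for some $t_0\in\R$, the values $u_n(t_0)$ are finite and positive for all large $n$;

{\rm(b)} \eqref{Qp} holds for all $t\in\R$, uniformly on compact sets;

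{\rm(c)} the triples with large $n$ have type $D$ at $-\infty$.
\end{proposition}
\begin{proof}
Suppose first that $u_n>0$ on a compact set $I$, possibly a single point, for all $n\ge N$. Then \eqref{dP1} gives
\begin{equation}\label{apriori}
 0<u_n<t+\sqrt{t^2+\beta_n}
\end{equation}
for large $n$. Following Freud \cite{Freud}, let $L$ and $l$ be the upper and lower limits of $u_n(t)/\sqrt n$ as $n\to\infty$, $t\in I$. The equation gives $L(L+2l)\le1\le l(l+2L)$, so $L=l=1/\sqrt3$.

Put $\bar u_n=\frac13(t+\sqrt{t^2+3n})$ and $e_n=u_n-\bar u_n$. Then
\[
 e_{n-1}+\Bigl(1+\frac{\beta_n}{u_n\bar u_n}\Bigr)e_n+e_{n+1}=O(n^{-1/2}),
\]
and the middle coefficient tends to 4. Hence $|e_n|\le\frac13(|e_{n-1}|+|e_{n+1}|)+O(n^{-1/2})$. Iterating this $\lfloor n/2\rfloor$ times and using $e_n=O(\sqrt n)$, we get $e_n=O(n^{-1/2})$ uniformly on $I$. In particular, a positive half-chain $v$ has property (b).

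(a)$\Rightarrow$(b). At $t_0$ we have $q_n\to4$ in \eqref{delta}, so the same iteration gives $\delta_n(t_0)=O(\theta^n)$ with some $\theta<1$. On a compact interval containing $t_0$, the matrix \eqref{Jac} is $O(\sqrt n)$ within unit distance of $(v_n,v_{n+1})$. By Gronwall's inequality, for large $n$ the triple is regular on this interval, and $\delta_n(t)=O(\theta^ne^{C\sqrt n})\to0$.

(b)$\Rightarrow$(c). Choose $N$ such that $\beta_n>0$ and $0<u_n(0)<\infty$ for $n\ge N$. Given $T>0$, the $u_n$ with sufficiently large $n$ are regular and positive on $[-T,0]$. We descend in $n$. If the triple $n\ge N$ is regular on $[-T,0]$, then $u_n$ can cross zero only downwards. Since $u_n(0)>0$, it has no zeros, and the triple $n-1$ is regular. Thus $u_n>0$ on $(-\infty,0]$ for all $n\ge N$. By \eqref{apriori}, $u_n\to0$ as $t\to-\infty$ for $n>N$.

(c)$\Rightarrow$(a). For large $N$, the triple $N$ is regular on some half-line $(-\infty,t_0]$. If the triple $n\ge N$ is regular there, then $u_{n+1}$ is positive near $-\infty$ by \eqref{types} and can cross zero only upwards. So $u_{n+1}>0$, and the triple $n+1$ is regular.
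\end{proof}

\subsection{The case $n\to-\infty$}

Here the decay in $n$ and the growth in $t$ are both of exponential order $\sqrt{|n|}$, and the constants matter.

\begin{proposition}\label{p:minus}
The following properties of a chain are equivalent:

{\rm(a)} for some $t_0>0$, \ $\limsup_{n\to-\infty}\bigl|u_n(t_0)-t_0-\sigma(-1)^n\sqrt{-n}\bigr|<2t_0$;

{\rm(b)} \eqref{Qm} holds for all $t>0$, uniformly on compact sets;

{\rm(c)} the triples with large negative $n$ have type $A^\sigma$ at $+\infty$.

\noindent By reflection, \eqref{Qm} at one $t_0<0$ is equivalent to \eqref{Qm} for all $t<0$, and to type $A^{-\sigma}$ at $-\infty$.
\end{proposition}
\begin{proof}
A shift of the numbering allows us to take $\sigma=1$.

(a)$\Rightarrow$(b). Let $v$ be the alternating half-chain. At $t=t_0$ the sequence $\delta_n$ is bounded, and by \eqref{altas}
\[
 (-1)^nq_n=\bigl(2t_0+\delta_n+o(1)\bigr)|n|^{-1/2}\ge\bigl(d+o(1)\bigr)|n|^{-1/2},\qquad d=2t_0-\limsup|\delta_n|>0 .
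\]
Put $G_n=(-1)^{n+1}\delta_n\delta_{n+1}$. Then \eqref{delta} gives $G_n-G_{n-1}=|q_n|\delta_n^2$. So $G_n$ has a limit as $n\to-\infty$, and $\sum|q_n|\delta_n^2<\infty$. The limit is zero, because $\delta_n^2+\delta_{n+1}^2\ge2|G_n|$ and $\sum|n|^{-1/2}$ diverges. Therefore $G_n\ge|q_n|\delta_n^2$, and
\[
 G_{n+1}\ge G_{n-1}+2\min(|q_n|,|q_{n+1}|)\,G_n\ge\bigl(1+(2d+o(1))|n|^{-1/2}\bigr)G_{n-1}.
\]
Multiplying these inequalities, we find $|\delta_n|\le\exp\bigl(-(d+o(1))\sqrt{|n|}\bigr)$. In particular $\delta_n\to0$, so in fact $d=2t_0$.

On a compact interval, within unit distance of $(v_n,v_{n+1})$, the matrix \eqref{Jac} has norm $2\sqrt{|n|}+O(1)$. Gronwall's inequality gives
\[
 |\delta_n(t)|\le\exp\bigl((2|t-t_0|-2t_0+o(1))\sqrt{|n|}\bigr)
\]
uniformly on compact subsets of $(0,2t_0)$. Repeating the argument from other points of this interval, we cover the half-line $t>0$.

For the other two implications, put $\Gamma=1+2|c|$ and consider intervals $I$ on which $2t>\Gamma+1$. Call an odd index $n$ \emph{good} on $I$ if the triples $n-1$ and $n$ are regular and
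\[
 u_n<0,\qquad |w_{n-1}|\le1,\qquad |w_n|\le1 .
\]
In this case $u_{n\pm1}>\Gamma+|u_n|$. Hence the triples $n-2$ and $n+1$ are regular, and \eqref{ww} gives $|w_{n-2}|\le1$ and $|w_{n+1}|\le1$. We claim that, if $\beta_{n+2}<0$, then

\smallskip
(i) $n+2$ is good on $I$ whenever it is good at the left endpoint of $I$;

(ii) $n-2$ is good on $I$ whenever it is good at the right endpoint of $I$.
\smallskip

\noindent Indeed, $u_{n+2}$ can cross zero only downwards, and $u_{n-2}$ only upwards. So they stay negative in cases (i) and (ii) respectively, and the next triple is regular. Further,
\begin{align*}
 w_{n+2}'&=-w_{n+2}(2t-2u_{n+2}-w_{n+2})+\gamma_{n+2},\\
 w_{n-3}'&=w_{n-3}(2t-2u_{n-2}-w_{n-3})+\gamma_{n-3}.
\end{align*}
Thus $|w_{n+2}|$ strictly decreases wherever it equals 1, and $|w_{n-3}|$ strictly increases wherever it equals 1. This proves the claim.

If all odd $n\le N$ are good, then \eqref{quad} gives, for $n\le N$,
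\begin{equation}\label{root}
 u_n=t-\omega_n+(-1)^n\sqrt{(t-\omega_n)^2-\beta_n},\qquad |\omega_n|\le1 .
\end{equation}

(b)$\Rightarrow$(c). Fix $t_1$ with $2t_1>\Gamma+1$. All odd $n$ below some large negative $N$ are good at $t_1$. For any $T>t_1$, the sufficiently large negative odd $n$ are good on $[t_1,T]$. By (i), so are all odd $n\le N$. Hence \eqref{root} holds on $[t_1,\infty)$, which gives type $A^+$.

(c)$\Rightarrow$(a). By \eqref{types}, every odd $n$ below some large negative odd $N$ is good near $+\infty$. Choose $t_1$ such that $N$ is good on $[t_1,\infty)$. By (ii), so are all odd $n\le N$. By \eqref{root}, the upper limit in (a) at $t_1$ is at most $1<2t_1$.
\end{proof}

\section{Two-sided quasi-stationary solutions}\label{s:class}

\subsection{The connection problem}

Propositions \ref{p:plus} and \ref{p:minus} reduce the problem on the lattice to a connection problem for P$_\text{IV}$. Real poles have to be allowed in it.

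\begin{proposition}\label{p:conn}
Let $\alpha_0,\alpha_1,\alpha_2\notin2\Z$ and $i\ne j$. System \eqref{sP4} has exactly one real meromorphic solution in which $f_i$ dominates at $-\infty$ and $f_j$ dominates at $+\infty$.
\end{proposition}
\begin{proof}
If $\alpha_k<0$, then $B_k$ decreases $\alpha_0^2+\alpha_1^2+\alpha_2^2$ by $4|\alpha_k|$. Modulo 2 and up to signs, $B_k$ only permutes the parameters, so these decrements are bounded away from zero. After finitely many steps all $\alpha_k$ are positive. By Proposition~\ref{p:dom}, the same permutation acts on $i$ and $j$. We may therefore assume that $\alpha_0,\alpha_1,\alpha_2>0$.

\emph{Existence.} Take the solution $(f_0,f_1,f_2)=(f,g,-h)$ from Proposition~\ref{p:core} with $0<\lambda<\mu<2$, and apply $B_0$. The new parameters $(\lambda,2-\mu,\mu-\lambda)$ take all admissible positive values, and $(i,j)=(1,0)$. Cyclic shifts and the reflection give the other five pairs.

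\emph{Absence of poles.} A solution with the prescribed behavior has finitely many real poles $t_1<\dots<t_r$. Let $m_1,\dots,m_r$ be their indices, and put
\[
 t_0=-\infty,\quad m_0=i+2,\qquad t_{r+1}=+\infty,\quad m_{r+1}=j+2 .
\]
By \eqref{pole} and Proposition~\ref{p:dom}, $f_{m_l}$ is the only positive component just after $t_l$ and the only negative one just before $t_l$. Between poles, zeros are crossed only upwards. Hence
\begin{equation}\label{between}
 f_{m_l}>0>f_{m_{l+1}}\quad\text{on }(t_l,t_{l+1}),
\end{equation}
so $m_{l+1}=m_l\pm1$, and the third component has exactly one zero in this interval.

Suppose that $m_{l+1}=m_l+1$ for some $l\ge1$. Take the least such $l$, and write $m=m_l$. Apply $B_{m-1}$. The new solution is regular at $t_l$ by \eqref{pole}. Its component $\varphi=f_m+\alpha_{m-1}/f_{m-1}$ has the positive parameter $\alpha_m+\alpha_{m-1}$. The function $f_{m-1}$ has a zero $z\in(t_l,t_{l+1})$, and $\varphi\to-\infty$ as $t\uparrow z$. There are two cases.

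If $m_{l-1}=m+1$, then $f_{m-1}$ also has a zero $z'\in(t_{l-1},t_l)$, and $\varphi\to+\infty$ as $t\downarrow z'$.

If $m_{l-1}=m-1$, then $l=1$ by minimality, so $i=m$. Put $z'=-\infty$. In the new solution the component with number $m+1$ dominates at $-\infty$, so $\varphi>0$ there by Proposition~\ref{p:dom}.

In both cases the new solution is regular on $(z',z)$, and $\varphi$ passes from positive to negative values. This contradicts the sign rule. Thus $m_{l+1}=m_l-1$ for $1\le l\le r$. The reflection reverses the sequence of indices, so also $m_{l-1}=m_l-1$ for $1\le l\le r$. These relations are incompatible if $r\ge2$, and they give $i=j$ if $r=1$. Hence $r=0$.

\emph{Uniqueness.} By reflection we may take $j=i-1$. By \eqref{between}, the pair $(f,h)=(f_{i+2},-f_{i+1})$ is a positive solution of \eqref{core} on $\R$. It is unique by Proposition~\ref{p:core}.
\end{proof}

\subsection{Classification}

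\begin{proposition}\label{p:class}
Let $\beta_n\ne0$ for all $n$.

{\rm(a)} At a point $t<0$, no chain satisfies both \eqref{Qp} and \eqref{Qm}.

{\rm(b)} If also $c\notin\frac12+\Z$, then for each $\sigma$ there is a chain $u^\sigma$ satisfying \eqref{Qp} and \eqref{Qm} for all $t>0$. Any chain which satisfies both conditions at one point $t>0$ coincides with $u^\sigma$.
\end{proposition}
\begin{proof}
All triples of a chain have the same type. By Proposition~\ref{p:plus}, \eqref{Qp} means type $D$ at $-\infty$. By Proposition~\ref{p:minus}, \eqref{Qm} at a negative $t$ means type $A^{-\sigma}$ at the same end. This proves (a). At a positive $t$, \eqref{Qm} means type $A^\sigma$ at $+\infty$. The assumptions of (b) say that $\beta_0,\beta_1,\gamma_0\notin2\Z$, so Proposition~\ref{p:conn} applies to the triple with $n=0$.
\end{proof}

If the lower branch as $n\to+\infty$ is also admitted, the reflection gives exactly two quasi-stationary chains for every $t\ne0$. They lie on the upper branch for $t>0$ and on the lower one for $t<0$. Since the asymptotics are locally uniform, the points where some $u_n^\sigma$ has a pole form a discrete subset of $(0,\infty)$. Note also that $u^\sigma$ satisfies \eqref{Qm} for every $t>0$ and for no $t<0$.

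\begin{remark}
The situation changes if exactly one parameter $\beta_k$ vanishes. Then $u_{k+1}=w_{k-1}$ and $w_k=u_{k-1}$. So type $D$ of the triples $n\ge k$ is equivalent to type $A^{-\sigma}$ of the triples $n<k$, with $\sigma=(-1)^k$. Consequently, for $t<0$, \emph{every} chain with \eqref{Qp} satisfies \eqref{Qm} with this $\sigma$, and conversely. This accounts for the passage from one parabola to the other seen numerically in \cite[Sect.~7]{AS} for $b=c=0$ and $t<0$.
\end{remark}

\subsection{Signs of the solutions}

For $|c|<1/2$ the sequence $\beta_n$ increases. If it does not vanish, a shift of the numbering gives $\beta_0<0<\beta_1$.

\begin{proposition}\label{p:signs}
Let $|c|<1/2$ and $\beta_0<0<\beta_1$. For $n\ge1$, the functions $u_n^\pm$ are regular and positive on $\R$. For $n\le0$:

{\rm(a)} $u_n^-$ is regular and $(-1)^nu_n^-<0$ for all $t\ge0$;

{\rm(b)} $u_n^+$ is regular and $(-1)^nu_n^+>0$ for $t\ge0$, $t>t_*$, where $t_*$ is the only real zero of $u_0^+$. One has $t_*<0$ if $7c\le b$, and in particular if $c\le0$.
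\end{proposition}
\begin{proof}
By uniqueness, $u^\sigma$ is the continuation of the positive half-chain with $N=1$. In particular, the triples 0 and 1 are regular on $\R$.

Let $n\le1$ and $(-1)^n=\sigma$. Suppose that the triple $n$ is regular and $u_n>0$ on $[t_1,\infty)$, where $t_1\ge0$. Then the triple $n-1$ is regular. The function $u_{n-1}$ is negative near $+\infty$ and crosses zero only upwards, so it is negative. Hence the triple $n-2$ is regular, and $w_{n-2}<0$ for the same reason. Therefore
\[
 u_{n-2}=2t-u_{n-1}-w_{n-2}>0 .
\]
For $\sigma=-1$ this induction starts at $n=1$ with $t_1=0$. For $\sigma=1$ it starts at $n=0$ with any $t_1>t_*$. Here $u_0$ has exactly one zero, by \eqref{types} and the sign rule.

It remains to estimate $t_*$. Put $f=u_0$, $g=u_1>0$ and $h=-w_0$. The function $h$ is positive near both ends, hence on $\R$. We have
\[
 f'=f(g+h)+\alpha_0,\qquad g'=-g(f+h)+\alpha_1,\qquad h'=h(f-g)-\alpha_2,
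\]
with all $\alpha_j>0$. The condition $7c\le b$ means that $\alpha_2\ge\alpha_1+\alpha_0/2$.

Suppose that $t_*\ge0$, and let $g_*$, $h_*$ be the values at $t_*$ and $S=g_*+h_*$. Then $g_*-h_*=2t_*\ge0$, and $u_2=\alpha_1/g-h>0$ gives $g_*h_*<\alpha_1$. So $h_*\le S/2$ and $h_*S<2\alpha_1$. For $t>t_*$, as long as $fh\le\alpha_0/2$, we have $h'\le-\alpha_1$ and $g+h\le S$. With $\theta=S(t-t_*)$, it follows that
\[
 f\le\alpha_0\frac{e^\theta-1}{S},\qquad h\le h_*\Bigl(1-\frac\theta2\Bigr),\qquad
 fh\le\frac{\alpha_0}2(e^\theta-1)\Bigl(1-\frac\theta2\Bigr).
\]
Since $(e^\theta-1)(1-\theta/2)<1$ on $[0,2]$, the bound on $fh$ persists. Then $h$ vanishes at some $\theta\le2$, a contradiction.
\end{proof}

\section{Globally regular solutions}\label{s:regular}

A chain is \emph{globally regular} if no $u_n$ has a real pole. By \eqref{VL}, it then has no real zeros either. The next proposition proves the conjecture of \cite[Sect.~7]{AS}. It also adds uniqueness and removes the assumption of quasi-stationarity from the necessary condition found there.

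\begin{proposition}\label{p:regular}
A globally regular chain exists if and only if, for some $k$,
\[
 \beta_{k-1}<0,\qquad \beta_k=0,\qquad \beta_n\ne0\ \text{ for }n>k .
\]
For $k=0$ this means that $-c=b>-1/2$ and $b\notin\frac12+\Z$. The chain is unique up to reflection. If it is normalized by $u_k>0$ and $\sigma=(-1)^k$, then it satisfies \eqref{Qp} and \eqref{Qm} for every $t\in\R$. All its triples have type $A^\sigma$ at $+\infty$. At $-\infty$ they have type $A^{-\sigma}$ for $n<k$ and type $D$ for $n\ge k$.
\end{proposition}
\begin{proof}
Let $k$ be the least index with $\beta_k\ge0$, and let $u$ be globally regular. If $u_n$ and $u_{n+1}$ are both positive and $n+1<k$, then for $t\le0$
\[
 u_{n+1}'=u_{n+1}(2t-2u_n-u_{n+1})+\beta_{n+1}<-u_{n+1}^2,
\]
which forces blow-up in backward time. By reflection, they cannot both be negative. So $(u_n)_{n<k}$ is an alternating half-chain, and after a reflection its sign is $\sigma=(-1)^k$. This proves uniqueness. It remains to determine when this half-chain has a globally regular continuation.

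The triple $k-1$ is regular. We have $u_k\sim2t$ at $+\infty$ and $2tu_k\to\beta_k$ at $-\infty$. If $\beta_k>0$, then $u_k$ changes sign. So $\beta_k=0$ is necessary. In this case $u_k$ satisfies a homogeneous linear equation, and therefore $u_k>0$ on $\R$. The next triple is
\[
 (u_k,u_{k+1},w_k)=(u_k,w_{k-1},u_{k-1}).
\]
It is regular, of type $D$ at $-\infty$ and $A^\sigma$ at $+\infty$.

Suppose that $\beta_m=0$ for some $m>k$, and take the least such $m$. The triple $m-1$ has type $D$ at $-\infty$, and Proposition~\ref{p:dom} gives $u_m\equiv0$. This is excluded for a chain.

If there is no such $m$, all triples $n\ge k$ have the same types. Let the triple $n\ge k$ be regular. Near $-\infty$ the function $u_{n+1}$ already has the sign of $\beta_{n+1}$, so it has no zeros by the sign rule. Hence the triple $n+1$ is regular, and by induction the chain is globally regular. Finally, \eqref{Qp} follows from Proposition~\ref{p:plus}, and \eqref{Qm} from \eqref{altas}.
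\end{proof}

For large $n$ this chain is the positive half-chain of sign $\sigma$. Indeed, $\gamma_k=-\beta_{k-1}>0$, so for $(-1)^n=\sigma$ the function $w_n$ is negative near both ends, and hence on $\R$. The function $u_k$ is, up to a change of signs, the separatrix Clarkson--McLeod solution of P$_\text{IV}$, whose asymptotics was established in \cite{XXZ}.

\section{The transition region and uniform asymptotics}\label{s:self}

In this section $c<1/2$ and $u$ is the positive half-chain of sign $\sigma=1$. The other sign is obtained by a shift of the numbering. The results apply, in particular, to $u^+$ and to the globally regular chain with $k=0$.

We use the following known fact (\cite{HM} for $c=0$, and \cite[Theorem~1.1]{CKV} after rescaling otherwise). For $c<1/2$, the equation
\begin{equation}\label{P2}
 p''=\tfrac12p^3+\tfrac12xp+c
\end{equation}
has a real solution without real poles such that $p\sim\sqrt{-x}$ as $x\to-\infty$ and $xp\to-2c$ as $x\to+\infty$. For recurrence coefficients of orthogonal polynomials, the next formula is contained in \cite{BI,CKV}. Without termination, it was obtained in \cite{AS} by matching formal series.

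\begin{proposition}\label{p:P2}
As $t\to+\infty$, uniformly for bounded $x=t^{-2/3}(n-b-t^2)$,
\[
 u_n(t)=t+(-1)^nt^{1/3}p(x)+O(t^{-1/3}).
\]
\end{proposition}
\begin{proof}
For even $n$, the pair $(f,h)=(u_n,-w_n)$ is the positive solution of \eqref{core} with $\lambda=\beta_n$ and $\mu=1-2c$. Put
\[
 \varepsilon=\lambda^{-1/6},\qquad t=\varepsilon^{-3}+\varepsilon s,\qquad f=t+\varepsilon^{-1}P,\qquad h=\varepsilon W .
\]
With the dot denoting $d/ds$, the system becomes
\begin{equation}\label{scaled}
 \dot P=2s-P^2+2W+\varepsilon^2(2PW-1)+\varepsilon^4(s^2+2sW),\qquad \dot W=2PW-\mu-\varepsilon^2W^2 .
\end{equation}
By \eqref{P2}, for $\varepsilon=0$ it has the solution $P_0(s)=p(-2s)$, $W_0=\frac12(\dot P_0+P_0^2-2s)$. Moreover,
\[
 W_0(s)=\mu\int_s^\infty\exp\Bigl(-2\int_s^rP_0\Bigr)dr ,
\]
since any other solution of the second equation would make $P_0$ grow faster than any power as $s\to+\infty$. The asymptotics of $p$ now show that $W_0\ge C^{-1}(1+|s|)^{-1/2}$ and that $W_0$ grows at most polynomially.

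Put $\xi=P-P_0$, $\eta=W-W_0$ and $E=\xi\eta$. As in \eqref{E},
\[
 \dot E=\Delta+r_1\eta+r_2\xi,\qquad \Delta=F\eta^2+H\xi^2,
\]
where $F=\varepsilon^3(f+t+\varepsilon^{-1}P_0)$, $H=W+W_0$, and $r_1,r_2$ are the terms of \eqref{scaled} containing $\varepsilon$, evaluated at $(P_0,W_0)$. Consider $|s|\le L=\log^2\varepsilon$ for small $\varepsilon$. The positivity of $f$ and $h$ gives $F\ge1/2$ and $H\ge\max(W_0,|\eta|)$. Therefore
\begin{equation}\label{Einh}
 \dot E\ge\tfrac12\Delta-R,\qquad \Delta\ge\tfrac32|E|^{4/3},\qquad \Delta\ge\sqrt{2W_0}\,|E|,
\end{equation}
where $R=r_1^2+r_2^2/(2W_0)\le C\varepsilon^4(1+|s|)^C$.

Since $R\le1$, the first bound on $\Delta$ implies that $|E|$ is bounded by an absolute constant for $|s|\le L-1$. Otherwise $E$ would blow up within unit time, forwards or backwards. The second bound gives $\dot E\ge\pm\omega E-R$ with $\omega\ge C^{-1}(1+|s|)^{-1/4}$. Integrating these two linear inequalities from $s=\pm(L-1)$, we obtain, for bounded $s$,
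\[
 |E(s)|\le C\exp(-L^{3/4}/C)+C\varepsilon^4=O(\varepsilon^4).
\]
Then \eqref{Einh} gives $\int_0^1\Delta\,ds=O(\varepsilon^4)$. So $\xi,\eta=O(\varepsilon^2)$ at some point of $[0,1]$, and by Gronwall's inequality the same holds on every bounded interval. It remains to use $u_{n+1}=2t-f+h$, $t^{1/3}=\varepsilon^{-1}+O(\varepsilon^3)$, and $x=-2s+O(\varepsilon^2)$ for both $n$ and $n+1$.
\end{proof}

To leading order, the relevant sheets of the quasi-stationary surface are
\[
 \bar u_n(t)=\begin{cases}\frac13\bigl(t+\sqrt{t^2+3n}\bigr),& n>0,\ t\le\sqrt n,\\[2pt]
 t+(-1)^n\sqrt{t^2-n},&\text{otherwise}.\end{cases}
\]

\begin{proposition}\label{p:unif}
As $n\to+\infty$, uniformly in $t\in\R$,
\[
 u_n(t)=\bar u_n(t)+o\bigl(\sqrt{|n|+t^2}\bigr).
\]
For the globally regular chain with $k=0$ and $u_0>0$, this holds as $|n|+|t|\to\infty$ in the whole plane.
\end{proposition}
\begin{proof}
We keep the notation of the previous proof and put $g=u_{n+1}$. Fix $K>0$ with $P_0(K)>0$. For large $n$ we have $f>g$ at $t=\sqrt\lambda+K\varepsilon$. This inequality persists for larger $t$, because at a point where $f=g=t+h/2$,
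\[
 (f-g)'=2fg+h(f+g)-\lambda-\kappa>2t^2-2\lambda-2>0 .
\]

It suffices to consider sequences of even $n\to\infty$ and points $t_0$ such that $t_0/\rho\to\tau$ and $n/\rho^2\to\nu$, where $\rho=\sqrt{n+t_0^2}$. By \eqref{apriori}, a subsequence of the functions $\rho^{-1}(f,h)(t_0+s/\rho)$ converges locally uniformly to a bounded nonnegative solution $(\hat f,\hat h)$ of
\[
 \dot{\hat f}=\hat f(2\tau-\hat f+2\hat h)-\nu,\qquad \dot{\hat h}=\hat h(2\hat f-\hat h-2\tau),\qquad s\in\R .
\]
The surface $\bar u$ corresponds to the following equilibrium of this system:
\begin{alignat*}{3}
 \bar f&=\tfrac13\bigl(\tau+\sqrt{\tau^2+3\nu}\bigr),\qquad&\bar h&=2\bar f-2\tau>0\qquad&&\text{if }\tau<\sqrt\nu,\\
 \bar f&=\tau+\sqrt{\tau^2-\nu},&\bar h&=0&&\text{if }\tau\ge\sqrt\nu .
\end{alignat*}
We must show that $(\hat f,\hat h)=(\bar f,\bar h)$. Inequality \eqref{E} applies to these two solutions. It gives $E\equiv0$, and hence
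\[
 (\hat f+\bar f)(\hat h-\bar h)^2+(\hat h+\bar h)(\hat f-\bar f)^2\equiv0 .
\]
This settles the case $-1<\tau<\sqrt\nu$. For $\tau=-1$, the statement follows directly from \eqref{apriori}. For $\tau\ge\sqrt\nu$ we get $\hat h=0$ and $\dot{\hat f}=\tau^2-\nu-(\hat f-\tau)^2$. If $\tau=\sqrt\nu$, the only bounded solution is $\bar f$. If $\tau>\sqrt\nu$, the inequality $f>g$ gives $\hat f\ge\tau$ on $\R$, and $\bar f$ is the only bounded solution with this property.

For the globally regular chain, the range $n\to-\infty$ is covered by \eqref{altas}. Bounded $n$ are covered by the types listed in Proposition~\ref{p:regular}.
\end{proof}

\section{Concluding remarks}

We have shown that each quasi-stationary regime of dP$_\text{I}$ is equivalent to a one-sided boundary condition for P$_\text{IV}$. This gives the existence, uniqueness and signs of two-sided quasi-stationary solutions, and a complete list of the globally regular chains, together with their asymptotics.

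Some cases are not covered. At $t=0$ the decay estimate in Proposition~\ref{p:minus} degenerates, and we do not classify the quasi-stationary solutions there. For resonant parameters, that is, when some $\beta_n$ vanishes or $c$ is a half-integer, Propositions \ref{p:plus} and \ref{p:minus} remain valid, but we have not solved the connection problem in full. The condition $7c\le b$ in Proposition~\ref{p:signs} is only shown to be sufficient. Finally, only the leading terms of the series constructed in \cite{AS} have been justified here.

\end{document}
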